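\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathbb{V}}
\newcommand{\pr}{\mathbb{P}}

\title{A Short Proof of Bias and Variance Bounds\\
for $k$-Nearest Neighbor Entropy Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kozachenko--Leonenko (KL) estimator computes differential entropy from the
$k$-nearest neighbor ($k$-NN) distances of a sample. For a density of
smoothness $\beta$ on a metric measure space of dimension $D$, Singh and
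P\'oczos bounded its bias by $O((k/n)^{\beta/D})$ and its variance, for fixed
$k$, by $O(1/n)$. We give short, self-contained proofs of both bounds, and of
the accompanying strong law, under a subset of their hypotheses. The bias bound
is the expectation of one pointwise inequality involving a Beta random variable.
The variance bound and the strong law come from one double count. No
concentration inequality, covering theorem or nearest-neighbor law of large
numbers is used. We also correct the constants in the original statements.
\end{abstract}

\section{Introduction}

Entropy estimates are a basic ingredient of goodness-of-fit tests, feature
selection and independent component analysis. For continuous data, a standard
choice is the estimator of \citet{KL87}, which averages the logarithms of $k$-NN
distances. This paper concerns the finite-sample analysis of that estimator by
\citet{SP16a}, hereafter SP. Their main result is a bias bound (their
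Theorem~10) together with a variance bound (their Theorem~18), both on a general
metric measure space.

SP reach these bounds through the distribution of the $k$-NN distance. They
bound its two tails by Chernoff's inequality, integrate the tails against a
general monotone function, specialize to powers and logarithms, and then invoke
a law of large numbers of \citet{Evans08}. We instead bound the error
\emph{before taking any expectation}, in terms of the probability mass of the
$k$-NN ball. The law of that mass is known, so there are no tails to integrate.

The \textbf{main contributions} are as follows.
\begin{enumerate}
\item We prove the $O((k/n)^{\beta/D})$ bias bound for all $\beta,D>0$ and all
$1\le k<n$ (Theorem~\ref{thm:bias}). SP's integral tail condition is not needed.
\item We prove the $O(1/n)$ variance bound and almost sure convergence by a
single computation (Theorem~\ref{thm:var}). SP's conditions on the ratio of the
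upper and lower density bounds are not needed.
\item We show that the distributional hypotheses of the first result imply those
of the second, which gives a mean squared error bound
(Corollary~\ref{cor:mse}).
\end{enumerate}

Three details of SP's printed statements are false, and we prove corrected
versions. The bias constant must depend on the large-scale spread of the
distribution. The explicit variance bound must be normalized by the dimension.
The variance is not $O(1/(nk))$ when $k$ grows. One example, in
Section~\ref{sec:example}, establishes all three points.

\subsection*{Organization}
Sections~\ref{sec:related} and~\ref{sec:setup} cover earlier work and the
hypotheses. Section~\ref{sec:coupling} couples the $k$-NN distance with a Beta
variable, and Section~\ref{sec:KL} expresses the bias through this coupling.
Sections~\ref{sec:bias}, \ref{sec:var} and~\ref{sec:mse} treat the bias, the
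variance and the mean squared error.

\section{Related Work}
\label{sec:related}

\subsection{Bias of the Kozachenko--Leonenko Estimator}

The closest work is SP and its companion \citep{SP16b}. The latter follows the
same Chernoff route for more general functionals, and states its main results on
the unit cube, where large radii need no separate treatment.

The Beta law of the mass of a $k$-NN ball is classical, as is the formula for
the bias that it yields \citep{KSG04,BD15}. \citet{JGH18} use moments of this
law and the inequality $\log y\le y-1$, as we do. They work on the torus with no
lower bound on the density, and obtain a slower rate through a five-term
decomposition and a maximal inequality. On $\R^D$, \citet{DF17} and
\citet{BSY19} obtain expansions of the bias by much longer arguments, and
\citet{ZL20} study a truncated estimator. These results cover densities that
SP's hypotheses exclude, but none contains SP's theorem on metric spaces. Our
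simplification is the pointwise inequality~\eqref{eq:pointwise}, which replaces
SP's Lemma~6, their Theorem~7 and the incomplete Gamma function estimates that
follow it.

\subsection{Fluctuations of Nearest-Neighbor Statistics}

It is standard to bound the variance by resampling one point \citep{ES81} and
noting that few $k$-NN distances change
\citep{Evans08,BD15,SP16b,JGH18}. \citet{DG21} use a fourth-moment version and
the Borel--Cantelli lemma to prove a strong law for $k=1$ on $\R^D$. We use both
ideas, and arrange the count so that it handles both moments, every $k$ and tied
distances at once. The martingale inequality we need is a weak form of one due
to \citet{Rio09}; we include its short proof.

\subsection{Tail Conditions}

Remote pieces of probability mass are known to disturb the KL estimator
\citep{ZL20,DG21}. \citet{ZL20} also noticed that a tail condition used in the
analysis of mutual information estimators forces bounded support.
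Lemma~\ref{lem:mass} shows the same for SP's moment condition. Its proof borrows
the iteration over halved radii by which a Sobolev inequality yields lower
bounds on the volume of balls \citep{Carron96}.

\section{Setup and Assumptions}
\label{sec:setup}

We keep the setting of SP. Let $(\mathbb{X},d)$ be a metric space with a
$\sigma$-finite Borel measure $\mu$, and write $B(x,r)$ for an open ball. Let
$P$ be a probability measure concentrated on $\X\subseteq\mathbb{X}$, with
$\mu$-density $p$ and entropy $H=-\E\log p(X)$, where $X\sim P$.

\begin{definition}[Dimension and full dimension]
The space has \emph{dimension} $D>0$, and $P$ has \emph{full dimension}, if
there are constants $c_D,\rho>0$ and functions
$\gamma_*,\gamma^*:\X\to(0,\infty)$ such that, for $x\in\X$ and $0<r\le\rho$,
\begin{equation}
\mu(B(x,r))=c_Dr^D,\qquad
\gamma_*(x)r^D\le P(B(x,r))\le\gamma^*(x)r^D.
\label{eq:dim}
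\end{equation}
\end{definition}

We assume this throughout. (SP allow an exceptional null set, which we delete
from $\X$.) In particular, $P$ has no atoms. Put
\[
a=\beta/D,\qquad p_r(x)=\frac{P(B(x,r))}{c_Dr^D},\qquad
\log_+=\max\{\log,0\}.
\]
The bias bound uses two hypotheses, for a given $\beta>0$.
\begin{itemize}
\item[(B1)] $|p(x)-p_r(x)|\le C_\beta r^\beta$ for all $x\in\X$ and $r>0$.
\item[(B2)] $\Gamma_B:=\E[\gamma_*(X)^{-1-a}]<\infty$.
\end{itemize}
The variance bound uses three others.
\begin{itemize}
\item[(V1)] $\E[\gamma_*(X)^{-\theta}]+\E[\gamma^*(X)^{\theta}]<\infty$ for some
$\theta>0$.
\item[(V2)] $\E\int_\rho^\infty[1-P(B(X,e^r))]^m\,dr\le C_T/m$ for all integers
$m\ge1$.
\item[(V3)] In a finite subset of $\X$, no point is among the $k$ nearest
neighbors of more than $N_k$ others. Any rule for breaking ties may be used.
\end{itemize}

\begin{remark}
Each of these is assumed in the corresponding theorem of SP. In their notation,
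(V1) says that $\Gamma_*(\lambda)$ and $\Gamma^*(\lambda)$ are finite for
$\lambda=D\theta$, and (V2) is their tail condition for $f=\log$. SP also assume
the tail condition for the bias, and $\sup\gamma^*/\gamma_*<\infty$ for the
variance.
\end{remark}

Let $X_1,\dots,X_n$ be IID with law $P$, let $1\le k<n$, and let $\e_i$ be the
$k$th smallest of the $n-1$ distances $d(X_i,X_j)$, $j\ne i$.

\section{A Coupling for $k$-NN Distances}
\label{sec:coupling}

In this generality a sphere can carry positive mass, so the mass of the $k$-NN
ball need not be exactly Beta distributed. The usual quantile transform gives a
substitute.

\begin{lemma}
\label{lem:coupling}
There is a triple $(X,\e,U)$ such that $(X,\e)$ has the law of $(X_1,\e_1)$,
$U\sim\mathrm{Beta}(k,n-k)$ is independent of $X$, and
\begin{equation}
P(B(X,\e))\le U\le P(B(X,r))\qquad\text{for all }r>\e.
\label{eq:coupling}
\end{equation}
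\end{lemma}

\begin{proof}
Let $Q_x(u)=\inf\{r:\pr[d(x,X_2)\le r]\ge u\}$. Take $X\sim P$ and,
independently, $n-1$ independent uniform variables on $(0,1)$, the $k$th
smallest of which is $U$. Given $X=x$, their images under $Q_x$ are distributed
as the distances from $x$ to $X_2,\dots,X_n$. Since $Q_x$ is nondecreasing, the
$k$th smallest image is $\e:=Q_X(U)$. The definition of $Q_x$
gives~\eqref{eq:coupling}.
\end{proof}

We use the standard Beta integrals, with $\psi$ the digamma function:
\begin{equation}
\E\log U=\psi(k)-\psi(n),\qquad
\E U^m=\prod_{i=0}^{m-1}\frac{k+i}{n+i}\le m!\,(k/n)^m.
\label{eq:beta}
\end{equation}
For real $b>0$, Jensen's inequality with $m=\lceil b\rceil$ then gives
\begin{equation}
\E U^b\le K_b\,(k/n)^b,\qquad K_b:=(\lceil b\rceil!)^{b/\lceil b\rceil}.
\label{eq:moment}
\end{equation}

\section{The KL Estimator}
\label{sec:KL}

The estimator is
\[
\hat H_k=\psi(n)-\psi(k)+\log c_D+\frac Dn\sum_{i=1}^n\log\e_i.
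\]
By Lemma~\ref{lem:coupling} and~\eqref{eq:beta},
\begin{equation}
\E\hat H_k-H=\E\log\frac{p(X)}{Z},\qquad\text{where } Z:=\frac{U}{c_D\e^D},
\label{eq:identity}
\end{equation}
provided $\log p(X)$ and $\log(p(X)/Z)$ are integrable. The proof of
Theorem~\ref{thm:bias} shows that they are.

\section{Bias Bound}
\label{sec:bias}

Condition~\eqref{eq:dim} only concerns radii up to $\rho$. The next lemma deals
with larger radii, and can be skipped if $\X$ has diameter at most $\rho$.

\begin{lemma}
\label{lem:mass}
Under (B2), there is $\kappa>0$, depending only on $D,\beta,\rho,\Gamma_B$, such
that $P(B(x,\rho))\ge\kappa$ for all $x\in\X$. Consequently,
$\Delta:=\operatorname{diam}\X<\infty$.
\end{lemma}

\begin{proof}
Let $r\le\rho$. If $y\in B(x,r)\cap\X$, then $B(y,r)\subseteq B(x,2r)$, so
$\gamma_*(y)r^D\le P(B(x,2r))$. Restricting the expectation in (B2) to such $y$
gives
\[
P(B(x,r))\le\Gamma_B\bigl(r^{-D}P(B(x,2r))\bigr)^{1+a}.
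\]
Put $s=D+D/a$, $c=(2^{s(1+a)}\Gamma_B)^{-1/a}$ and $u(r)=P(B(x,r))/(cr^s)$. The
inequality becomes $u(r)\le u(2r)^{1+a}$. If $u(\rho)\le1$, then
$u(2^{-j}\rho)\le1$ for every $j\ge0$. This is impossible, because
$u(r)\ge\gamma_*(x)r^{-D/a}/c\to\infty$ as $r\to0$. So we may take
$\kappa=c\rho^s$. There are then at most $1/\kappa$ disjoint balls of radius
$\rho$ centered in $\X$, so $\X$ is bounded.
\end{proof}

\begin{theorem}
\label{thm:bias}
Under (B1) and (B2), for all $1\le k<n$,
\[
|\E\hat H_k-H|\le
\Bigl(c_DK_aC_\beta\Gamma_B+C_\Delta\frac kn\Bigr)
\Bigl(\frac kn\Bigr)^{\beta/D},
\]
where $C_\Delta=DK_{a+1}\kappa^{-a-1}\log_+(\Delta/\rho)$. In particular, the
bias is at most $C_B(k/n)^{\beta/D}$, with
$C_B=c_DK_aC_\beta\Gamma_B+C_\Delta$.
\end{theorem}

\begin{proof}
Evaluate $p$, $p_r$ and $\gamma_*$ at $X$. By~\eqref{eq:dim},
$p_r\ge\gamma_*/c_D$ for $r\le\rho$. Using (B1) with $r\to0$ and with $r=\rho$,
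we get $\gamma_*/c_D\le p\le(c_D\rho^D)^{-1}+C_\beta\rho^\beta$, so $\log p$ is
integrable by (B2). We claim that
\begin{equation}
\Bigl|\log\frac pZ\Bigr|\le\eta+D\log_+\frac\e\rho,
\qquad\text{where }\eta:=\frac{C_\beta(U/\gamma_*)^a}{\gamma_*/c_D}.
\label{eq:pointwise}
\end{equation}

Suppose first that $Z\ge p$. Then $\e^D=U/(c_DZ)\le U/\gamma_*$.
By~\eqref{eq:coupling} and (B1), $U\le c_Dr^D(p+C_\beta r^\beta)$ for every
$r>\e$. Letting $r\downarrow\e$ gives $Z\le p+C_\beta\e^\beta$, and so
\[
0\le\log\frac Zp\le\frac{C_\beta\e^\beta}{p}\le\eta.
\]

Suppose next that $Z<p$, and let $r=\min\{\e,\rho\}$. By~\eqref{eq:coupling},
$U\ge c_Dr^Dp_r\ge\gamma_*r^D$. Hence $Z\ge p_r(r/\e)^D$ and
$r^D\le U/\gamma_*$, and so
\[
0<\log\frac pZ\le\log\frac p{p_r}+D\log\frac\e r
\le\frac{C_\beta r^\beta}{p_r}+D\log_+\frac\e\rho
\le\eta+D\log_+\frac\e\rho.
\]
This proves~\eqref{eq:pointwise}.

Since $U$ and $X$ are independent, $\E\eta=c_DC_\beta\Gamma_B\,\E U^a$. Also
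$\e\le\Delta$, and $\e>\rho$ forces $U\ge\kappa$, by~\eqref{eq:coupling} and
Lemma~\ref{lem:mass}. Therefore
$\log_+(\e/\rho)\le(U/\kappa)^{a+1}\log_+(\Delta/\rho)$. Now take expectations
in~\eqref{eq:pointwise} and apply \eqref{eq:moment} and~\eqref{eq:identity}.
\end{proof}

\begin{remark}
SP print the constant $(1+c_D)(1+2a)C_\beta\Gamma_B$, which is not valid in
general for any $\beta$ (Section~\ref{sec:example}). When $a\le3$, which
includes every H\"older case below, $K_a\le6^{a/3}\le1+2a$. In that range,
Theorem~\ref{thm:bias} gives their constant whenever $\Delta\le\rho$ or
$k/n\le C_\beta\Gamma_B/C_\Delta$. For $a>3$ we claim only the factor $K_a$.

If (V2) is also assumed, as in SP, then $C_B$ is bounded in terms of the
constants in the hypotheses. Indeed, (V2) with $m=1$ says
$\E(\log d(X_1,X_2)-\rho)_+\le C_T$. For any $x,y\in\X$, we have
$d(X_1,X_2)\ge d(x,y)-2\rho$ with probability at least $\kappa^2$. Hence
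$\Delta\le2\rho+\exp(\rho+C_T/\kappa^2)$.
\end{remark}

The Euclidean case (SP's Corollary~13) follows by the usual Taylor expansion.

\begin{corollary}
Let $\X\subseteq\R^D$ be open, with the Euclidean metric and Lebesgue measure,
and let $\beta\in(0,2]$. Assume (B2) and that $p$ tends to $0$ at $\partial\X$.
If $\beta\le1$, assume $p$ is $\beta$-H\"older with constant $L$. If $\beta>1$,
assume $\nabla p$ is $(\beta-1)$-H\"older with constant $L$ and tends to $0$ at
$\partial\X$.\footnote{We measure $\nabla p$ in the Euclidean norm. Bounding
each partial derivative instead changes $L$ by a factor of at most $\sqrt D$.}
Then Theorem~\ref{thm:bias} holds with $C_\beta=LD/(D+\beta)$.
\end{corollary}

\begin{proof}
A H\"older function that tends to $0$ at $\partial\X$ keeps its constant when
extended by zero: for $x\in\X$ and $z\notin\X$, compare $x$ with the first
boundary point on the segment from $x$ to $z$. Apply this to $p$ if $\beta\le1$,
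and to $\nabla p$ otherwise. In the latter case, integrating along the same
segment gives $p(x)\le L\|x-z\|^\beta$, so the extension of $p$ is
differentiable at $z$ with gradient $0$. In both cases,
$|p(y)-p(x)-g\cdot(y-x)|\le L\|y-x\|^\beta$ on $\R^D$, with $g=0$ or
$g=\nabla p(x)$. Averaging over $y\in B(x,r)$ removes the linear term and gives
(B1).
\end{proof}

\section{Variance Bound}
\label{sec:var}

In this section (B1) and (B2) are not assumed, and $\X$ may be unbounded. Write
\[
M_\ell=\E\bigl|\log\e_1-\E\log\e_1\bigr|^\ell.
\]

\subsection{Moments of Logarithmic $k$-NN Distances}

\begin{lemma}
\label{lem:moments}
Under (V1) and (V2), for each $\ell\ge1$, $M_\ell$ is bounded uniformly over
$k\ge1$ and $n\ge2k$.
\end{lemma}

\begin{proof}
By \eqref{eq:dim}, \eqref{eq:coupling} and $U\le1$, we have
$\gamma_*\min\{\e,\rho\}^D\le U\le\max\{\gamma^*,\rho^{-D}\}\e^D$. With
$V=nU/k$, it follows that
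\[
\Bigl|D\log\e-\log\frac kn\Bigr|\le
|\log\gamma_*|+|\log\gamma^*|+D|\log\rho|+|\log V|+D\log_+\frac\e\rho.
\]
It suffices to bound the moments of each term on the right. The first two have
all moments, by (V1) and $\gamma_*\le\gamma^*$. For the last two, Markov's
inequality gives
\[
\pr[V\ge t]\le1/t,\qquad \pr[V\le t]\le t,\qquad
\pr[\e>t]\le2\,\pr[d(X_1,X_2)>t].
\]
Indeed, $\E V=1$; the second event requires $k$ of the $n-1$ uniform variables
to be at most $tk/n$; and the third requires $n-k\ge n/2$ of the $n-1$ distances
to exceed $t$. Thus $\pr[|\log V|\ge t]\le2e^{-t}$, and it remains to show that
$G(t):=\pr[d(o,X)\ge t]$ decays at least polynomially, for a fixed $o\in\X$.

We may suppose $G>0$ everywhere. For large $t$, let
$m=\lfloor1/(2G(t))\rfloor\ge1/(4G(t))$. If $d(o,x)\ge2t$ and $r\le\log t$, then
$P(B(x,e^r))\le G(t)$, so the integrand in (V2) is at least $1-mG(t)\ge1/2$.
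Hence
\[
\tfrac12\,G(2t)(\log t-\rho)\le C_T/m\le4C_TG(t).
\]
So $G(2t)\le G(t)/2$ for large $t$, which gives $G(t)=O(1/t)$.\footnote{The same
proof works if SP's tail condition is assumed for another unbounded increasing
$f$, such as a positive power. Replace $e^r$ by $f^{-1}(r)$ and $\log t$ by
$f(t)$.}
\end{proof}

\subsection{Variance and Almost Sure Convergence of the KL Estimate}

\begin{theorem}
\label{thm:var}
Under (V1)--(V3), for $n\ge2k$,
\[
\Var[\hat H_k]\le\frac{8(k+1)(2N_k+1)D^2\sqrt{M_4}}{n}\le\frac{C_VkN_k}{n},
\]
where $C_V$ does not depend on $n$ or $k$. For fixed $k$,
$\hat H_k-\E\hat H_k\to0$ almost surely as $n\to\infty$.
\end{theorem}

\begin{proof}
Let $Y_i=\log\e_i-\E\log\e_1$ and $S=\sum_iY_i$, so that
$\hat H_k-\E\hat H_k=DS/n$. A superscript $(j)$ means that $X_j$ is replaced by
an independent copy $X_j'$. Let $A_j=\{i:\e_i^{(j)}\ne\e_i\}$. We count the
pairs $(i,j)$ with $i\in A_j$ in both directions. For $i\ne j$ there are two
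possibilities.
\begin{itemize}
\item If $\e_i^{(j)}>\e_i$, then exactly $k$ other sample points are at distance
at most $\e_i$ from $X_i$, and $X_j$ is one of them. This happens for at most
$N_k$ indices $i$ given $j$, and for at most $k$ indices $j$ given $i$.
\item If $\e_i^{(j)}<\e_i$, then $X_j'\in B(X_i,\e_i)$. Exchanging the two
samples shows that this also happens for at most $N_k$ indices $i$ given $j$.
\end{itemize}
Therefore
\[
|A_j|\le2N_k+1,\qquad
\sum_j\pr[i\in A_j\mid X_1,\dots,X_n]\le W_i:=1+k+nP(B(X_i,\e_i)).
\]
By \eqref{eq:coupling} and~\eqref{eq:beta},
$\|W_i\|_2\le1+k+\|nU\|_2\le2(k+1)$.

Now $S-S^{(j)}=\sum_{i\in A_j}Y_i-\sum_{i\in A_j}Y_i^{(j)}$, and swapping $X_j$
with $X_j'$ shows that the two sums have the same law. For $q\ge2$, the H\"older
and Cauchy--Schwarz inequalities give
\begin{align}
\sum_j\E|S-S^{(j)}|^q
&\le2^q(2N_k+1)^{q-1}\sum_j\E\sum_{i\in A_j}|Y_i|^q\notag\\
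&\le2^q(2N_k+1)^{q-1}\sum_i\E\bigl[|Y_i|^qW_i\bigr]\notag\\
&\le2^{q+1}(k+1)(2N_k+1)^{q-1}\,n\sqrt{M_{2q}}.
\label{eq:count}
\end{align}

Let $T_j=\E[S\mid X_1,\dots,X_j]$, so that $T_0=0$ and $T_n=S$. The increments
of this martingale are $\xi_j=\E[S-S^{(j)}\mid X_1,\dots,X_j]$. By Jensen's
inequality, \eqref{eq:count} also bounds $\sum_j\E|\xi_j|^q$. Since
$\E S^2=\sum_j\E\xi_j^2$, the case $q=2$ and Lemma~\ref{lem:moments} give the
variance bound.

For the strong law, expand $(T_{j-1}+\xi_j)^4$. Using $\E[T_{j-1}^3\xi_j]=0$ and
$4t\xi^3\le2t^2\xi^2+2\xi^4$, we get
\[
\E T_j^4\le\E T_{j-1}^4+8\,\E[T_{j-1}^2\xi_j^2]+3\,\E\xi_j^4
\le\bigl(\|T_{j-1}\|_4^2+4\|\xi_j\|_4^2\bigr)^2.
\]
Hence $\E S^4\le(4\sum_j\|\xi_j\|_4^2)^2\le16n\sum_j\E\xi_j^4=O(n^2)$, by the
case $q=4$ and Lemma~\ref{lem:moments}. So
$\sum_n\E(\hat H_k-\E\hat H_k)^4<\infty$, and $\hat H_k-\E\hat H_k\to0$ almost
surely.
\end{proof}

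\begin{remark}
SP print the bound $5(3+kN_k)(3+64k)M_4/n$, which lacks a factor depending on
$D$ (Section~\ref{sec:example}). Suppose $p_r(X)\to p(X)$ almost surely as
$r\to0$, as holds on $\R^D$ or under (B1). Then, for fixed $k$ and large $n$,
Theorem~\ref{thm:var} implies their bound with $D^4M_4$ in place of $M_4$.
Indeed, $\log(nc_D\e^D)=\log(nU)-\log Z$ converges in law to
$\log\zeta-\log p(X)$, with $\zeta\sim\mathrm{Gamma}(k)$ independent of $X$. By
Fatou's lemma, $\liminf D^2\sqrt{M_4}\ge\Var[\log\zeta]=\psi'(k)>1/k$. So
eventually $D^2\sqrt{M_4}\le kD^4M_4$, and our bound is at most
$48k^2N_kD^4M_4/n$.
\end{remark}

\section{Bounds on the Mean Squared Error}
\label{sec:mse}

\subsection{Combining the Two Bounds}

\begin{corollary}
\label{cor:mse}
Under (B1), (B2) and (V3), for $n\ge2k$,
\[
\E\bigl[(\hat H_k-H)^2\bigr]\le
C_B^2\Bigl(\frac kn\Bigr)^{2\beta/D}+\frac{C_VkN_k}{n}.
\]
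For fixed $k$, this is $O(n^{-\min\{2\beta/D,\,1\}})$, and $\hat H_k\to H$
almost surely.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:bias} and~\ref{thm:var}, we need only check (V1) and (V2).
We saw that $p$ is bounded, so by (B1) we may take $\gamma^*$ constant. Then
(B2) gives (V1) with $\theta=1+a$. By Lemma~\ref{lem:mass}, the integral in (V2)
is at most $(1-\kappa)^m\log_+\Delta=O(1/m)$.
\end{proof}

\subsection{Why the Printed Constants Must Change}
\label{sec:example}

Let $\X$ consist of two circles of length $1$, each with arc-length metric and
measure, and put points on different circles at distance $R\ge1$. Let $p=1/3$ on
one circle and $p=2/3$ on the other. Then $D=1$, $c_D=2$, $\rho=1/2$ and
$\gamma_*=\gamma^*=2p$.

All of SP's hypotheses hold. We have $p_r=p$ for $r\le1/2$ and $|p-p_r|\le1$
otherwise, so (B1) holds for every $\beta$, with $C_\beta=2^\beta$. The integral
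in (V2) is at most $(2/3)^m\log R$. A point is among the $k$ nearest neighbors
of at most $2k$ points on its own circle and at most $k$ on the other, so we may
take $N_k=3k$.

\paragraph{The bias constant.}
Fix $n$ and let $k=1$. Then $\E\hat H_1=b_n+\pi_n\log R$, where $\pi_n>0$ is the
probability that $X_1$ is alone on its circle, and $b_n$ does not depend on $R$.
The bias is unbounded as $R\to\infty$, while $D,\beta,c_D,C_\beta,\Gamma_B$ stay
fixed. So no constant depending only on these five quantities can be valid.

\paragraph{The normalization of the variance bound.}
Fix $n\ge16k$, let $R=1$, and replace $d$ by the metric $d^\tau$, where
$0<\tau\le1$. The hypotheses still hold, with $D=1/\tau$ and $\rho=2^{-\tau}$.
Neither $\hat H_k$ nor $N_k$ changes, but $M_4$ is multiplied by $\tau^4$. As
$\tau\to0$, the printed bound tends to $0$, while the variance is a positive
constant. The quantity $D^2\sqrt{M_4}$ in Theorem~\ref{thm:var} is unchanged.

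\paragraph{The dependence on $k$.}
Return to the metric $d$, and let $k=k(n)\le n/16$. Let $J$ be the number of
samples on the lighter circle, and let $h(t)=-t\log t-(1-t)\log(1-t)$. For $J$
uniform points on one circle, twice the $k$-NN distance has law
$\mathrm{Beta}(k,J-k)$. So on the event $k<J<n-k$, whose probability tends to
$1$,
\[
\E[\hat H_k\mid J]=\psi(n)-\frac Jn\psi(J)-\frac{n-J}{n}\psi(n-J)
=h(J/n)+O(1/n).
\]
Since $h'(1/3)=\log2$, the central limit theorem and Fatou's lemma give
\[
\liminf_{n\to\infty}n\Var[\hat H_k]
\ge\liminf_{n\to\infty}n\Var\bigl[\E[\hat H_k\mid J]\bigr]
\ge\tfrac29(\log2)^2.
\]
Thus the term $O(1/(nk))$ in SP's Theorem~18 and Corollary~20 cannot hold with
$k\to\infty$. For fixed $k$ it is the $O(1/n)$ bound proved above.

\section{Conclusions and Future Work}

The bias bound of SP follows from a pointwise comparison with a Beta variable,
and their variance bound and strong law follow from one resampling count. The
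proof also shows the scope of the bias theorem. Its moment hypothesis forces
bounded support, so it does not cover Gaussian densities, for which one should
turn to \citet{DF17} or \citet{BSY19}. It would be useful to find an equally
short argument for unbounded supports, perhaps by letting $C_\beta$ depend on
$x$ in~\eqref{eq:pointwise}, and to determine whether the factor $kN_k$ in the
variance bound can be removed in this generality.

\end{document}
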